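\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
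\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}
\title[Quaternionic Clifford estimate]{Quaternionic Clifford estimate: optimal bounds on the Willmore energy, Dirac eigenvalues and harmonic 2-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two theorems of the 19th century control the number of holomorphic sections of a line bundle over a compact Riemann surface. The Riemann-Roch Theorem bounds it from below. Clifford's Theorem bounds it from above and singles out hyperelliptic curves as the extreme case. Quaternionic holomorphic line bundles, which Pedit and Pinkall \cite{PP} introduced to describe conformal maps into the $4$-sphere, obey the first theorem but not the second. Such a bundle $L$ can have any number of sections, provided that its Willmore energy $W(L)$ is large enough. This paper is about how large it has to be.

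Let $g$ be the genus and put $a=h^0(L)$ and $b=h^0(KL^{-1})$, so that $\deg L=a-b+g-1$. From their quaternionic Pl\"ucker formula, Ferus, Leschke, Pedit and Pinkall \cite[Theorem 4.12]{FLPP} deduced for $a,b\geq1$ that
\begin{equation}\label{eq:old}
W(L)\geq
\begin{cases}
4\pi ab&\text{if}\quad g=0\,,\\
\tfrac{\pi}{g}\bigl(\max(a,b)^2-g^2\bigr)&\text{if}\quad g\geq1\,.
\end{cases}
\end{equation}
The first estimate is sharp. The Pl\"ucker formula has since been extended to linear systems with monodromy \cite{BLPP} and to square integrable Hopf fields \cite{Schmidt,OS}, but we know of no improvement of the quadratic term in the second estimate. Two questions remain:
\begin{enumerate}
\item What is the optimal estimate in positive genus?
\item Are there bundles with $a,b\leq g$ which violate Clifford's inequality $a+b\leq g+1$, and how much energy do they need? This is asked in \cite[Section 4.5]{FLPP}.
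\end{enumerate}

For $a,b\geq1$ let
\[
w_g(a,b)=\tfrac{1}{4\pi}\inf W(L)\,,
\]
the infimum being taken over all compact Riemann surfaces of genus $g$ and all quaternionic holomorphic line bundles with $\deg L=a-b+g-1$ and $h^0(L)\geq a$. Our main result, Theorem~\ref{thm:main}, answers the first question up to terms of lower order for all $g,a,b$, and exactly for many. The answer depends on the sign of $a^2+b^2-2gab$.

If $a^2+b^2>2gab$, put $m_0=\max(a,b)$, $m_1=\min(a,b)$ and $m_{l+1}=2gm_l-m_{l-1}$, and let $s$ be the first index with $m_{s+1}\leq0$. Then
\begin{equation}\label{eq:outer}
w_g(a,b)=\tfrac12(m_0m_1-m_sm_{s+1})\,.
\end{equation}
If $a^2+b^2\leq2gab$, then
\begin{equation}\label{eq:inner}
\frac{(a+b)^2}{4(g+1)}-2(a+b)\leq w_g(a,b)\leq\nu_g(a,b)\leq\frac{(a+b)^2}{4(g+1)}\,,
\end{equation}
where
\[
\nu_g(a,b):=\max_{k\in\Z}\,k\bigl(a+b-(g+1)k\bigr)\,.
\]
As in Clifford's Theorem, the examples live on hyperelliptic curves. For bundles of spin degree $g-1$, where $a=b=m$, we obtain more:
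\[
w_g(m,m)=\max_{k\in\Z}\,k\bigl(2m-(g+1)k\bigr)\qquad\text{for all even $g$ and all $m$}\,.
\]
For odd $g\geq3$ this holds up to an error of at most one, and $w_1(m,m)\geq\frac12m(m-1)$. Thus the optimal coefficient of $m^2$ is $\frac{4\pi}{g+1}$ in every genus, in place of $\frac{\pi}{g}$ in \eqref{eq:old}.

The second question is answered in Theorem~\ref{thm:Clifford}. If $a,b\geq1$ and Clifford's inequality fails by $c=a+b-g-1\geq1$, then
\[
W(L)\geq4\pi\max(1,c-1)\,.
\]
For $a,b\leq g$ such bundles exist with energy below $4\pi c+\eta$, for any $\eta>0$.

The idea behind \eqref{eq:inner} is a dimension count. The Pl\"ucker formula bounds $W$ from below by the number of Weierstrass points of any $k$-dimensional subspace of $H^0(L)$. In \cite{FLPP} one takes the subspace which vanishes to highest order at a fixed point, and this gives $k(a-k)$ Weierstrass points. Now a Weierstrass point at a given place imposes four real conditions, but a Weierstrass point anywhere imposes only two. The Grassmannian has real dimension $4k(a-k)$, so one may hope for twice as many. In Section~\ref{sec:count} we compute the characteristic number which counts such subspaces. It can vanish, and in Section~\ref{sec:estimates} we show that it does not in the cases we need. For $a=2$ and $k=1$ the argument reduces to Whitney's count of double points, followed by the inequality of Li and Yau \cite{LY}. The lower bound in \eqref{eq:outer} is more elementary and is proven in Section~\ref{sec:monodromy} with linear systems of unipotent monodromy. The upper bounds are obtained in Section~\ref{sec:examples}, where we trade cusps of a complex linear system for concentrations of energy.

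Section~\ref{sec:applications} contains two applications. An eigenvalue $\lambda$ of multiplicity $m$ of the Dirac operator on a surface satisfies
\[
\lambda^2\area_M\geq
\begin{cases}
2\pi m(m-1)&\text{if}\quad g=1\,,\\
\tfrac{4\pi}{g+1}m^2-\pi(g+1)-4\pi&\text{if}\quad g\geq2\,,
\end{cases}
\]
and a harmonic $2$-torus in $S^2$ of degree zero and spectral genus $p$ has energy at least $\pi p(p+1)$. The leading terms in \cite{FLPP} are $\frac{\pi}{g}m^2$ and $\frac{\pi}{2}p^2$. Taimanov's survey \cite{Taimanov} describes the background of the Dirac estimate. The recent papers \cite{KMP,Martynyuk} bound Dirac eigenvalues in terms of their position in the spectrum rather than their multiplicity.

We do not determine $w_g$ exactly at every point of the cone $a^2+b^2\leq2gab$. Remark~\ref{rem:Willmore} shows that this would include a form of the Willmore problem in every genus. Also, our optimality statements concern quaternionic holomorphic line bundles. We do not claim that the two applications are sharp.

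\section{Linear systems with monodromy}\label{sec:monodromy}

\subsection{Preliminaries}\label{subsec:prelim}
Throughout, $M$ is a compact connected Riemann surface of genus $g$. A quaternionic holomorphic line bundle is a bundle $L=E\otimes_\C\H$, where $E$ is a complex holomorphic line bundle, together with an operator $\delbar+Q$ whose Hopf field $Q$ is smooth and complex antilinear \cite[Section 2.2]{FLPP}. In a coordinate $z=x+iy$ and a holomorphic frame of $E$, sections are $\H$ valued functions. Scalars act from the right, and the complex structure is left multiplication by $i$. We put $\del=\frac12(\del_x-i\del_y)$ and $\delbar=\frac12(\del_x+i\del_y)$, so that $\del j=j\delbar$. Holomorphic sections and the Willmore energy are given by
\begin{equation}\label{eq:local}
\delbar f=qjf\,,\qquad W(L)=4\int|q|^2\,dx\,dy\,,
\end{equation}
where $q$ is a complex valued function. Dimensions are quaternionic unless the context is complex.

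We write $\deg L=\deg E$ and $\chi(L)=\deg L-g+1$. The Riemann-Roch Theorem \cite[Theorem 2.2]{FLPP} says that $h^0(L)-h^0(KL^{-1})=\chi(L)$. Since $W(KL^{-1})=W(L)$, we have
\[
w_g(a,b)=w_g(b,a)\,.
\]

A nontrivial solution of \eqref{eq:local} has the form $z^lc+O(|z|^{l+1})$ with $c\neq0$ at every point \cite[Lemma 3.9]{FLPP}. After rescaling a small disc, $q$ is small in any given $C^r$-norm. The Neumann series for the Cauchy transform then solves the inhomogeneous equation. It also gives solutions $C^r$-close to $1,z,\dots,z^{r-1}$ which depend continuously on $q$. Hence every vanishing order occurs. Moreover, the sheaf $\cO(L)$ of holomorphic sections has $H^2=0$ and Euler characteristic $\chi(L)$. The subsheaf of sections vanishing on an effective divisor $\fb$ has $H^2=0$ and Euler characteristic $\chi(L)-\deg\fb$.

\begin{definition}
A {\em linear system with monodromy} of rank $k$ is a locally constant subsheaf $V\subset\cO(L)$ of rank $k$. If $l_1<\dots<l_k$ are the vanishing orders which occur in $V$ at $p$, then
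\[
\ord_pV=\sum_{r=1}^k(l_r-r+1)\,,\qquad\ord V=\sum_p\ord_pV\,.
\]
The order of a $k$-tuple of germs is the order of its span, and is infinite if the germs are linearly dependent.
\end{definition}

\subsection{The local Pl\"ucker formula}
We need a local version of the computation in \cite[Section 4.3]{FLPP}. Let $f_1,\dots,f_k$ be independent solutions of \eqref{eq:local} on a disc, spanning $V$, and let $B=(\del^{s}f_r)$, $0\leq s<k$, be their Wronskian matrix. Let $\tau\geq0$ be the determinant of $B$, viewed as a complex matrix of size $2k$. Where $\tau\neq0$ there is a unique operator
\begin{equation}\label{eq:P}
P=\del^k-t_{k-1}\del^{k-1}-\dots-t_0
\end{equation}
with $\H$ valued coefficients which annihilates $V$. We write $t_{k-1}=\alpha+\beta j$ with complex $\alpha,\beta$.

\begin{lemma}\label{lem:Wronskian}
At any point $p$, given by $z=0$, we have $\tau=|z|^{2\ord_pV}(c+o(1))$ with $c>0$. Away from the zeros of $\tau$,
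\begin{equation}\label{eq:Toda}
\del\delbar\log\tau=|\beta|^2-|q|^2\,,
\end{equation}
and in the sense of distributions
\begin{equation}\label{eq:subharmonic}
\del\delbar\log\tau\geq-|q|^2+\pi\sum_p(\ord_pV)\,\delta_p\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose the basis so that $f_r=z^{l_r}+O(|z|^{l_r+1})$. Then $z^s(\del^sf_r)z^{-l_r}$ tends to $l_r(l_r-1)\cdots(l_r-s+1)$. This matrix is invertible, which gives the first claim.

We have $\del B=TB$ with the companion matrix $T$ of $P$. Differentiating \eqref{eq:local} shows inductively that $\delbar\del^sf$, for $s\geq1$, is a combination of $f,\dots,\del^{s-1}f$. Therefore $\delbar B=CB$, where $C$ is lower triangular with diagonal $(qj,0,\dots,0)$. From $d\log\tau=2\Re\tr(dB\,B^{-1})$ we get $\del\log\tau=\alpha$. Denote the $\C$ and $\C j$ components by the subscripts $\pm$. Then $\delbar\del B=\del\delbar B$ reads
\[
\delbar T+T_+C+T_-T=\del C+C_+T+C_-C\,.
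\]
The complex part of the trace of this equation is $\delbar\alpha-|\beta|^2=-|q|^2$, which is \eqref{eq:Toda}. Finally, $\log\tau-2\ord_pV\log|z|$ is bounded near $p$, and isolated singularities of bounded subharmonic functions are removable. This gives \eqref{eq:subharmonic}.
\end{proof}

A change of frame or coordinate multiplies $B$ from the left by a triangular holomorphic matrix, and a change of basis multiplies $\tau$ by a constant. Up to constants, $\tau$ thus transforms like the absolute square of a section of $E^kK^{k(k-1)/2}$. Integrating \eqref{eq:subharmonic} gives the Pl\"ucker estimate of \cite{FLPP,BLPP}: every linear system with monodromy of rank $k$ satisfies
\begin{equation}\label{eq:Pluecker}
\tfrac{1}{4\pi}W(L)\geq\ord V-k\chi(L)-(g-1)k^2\,.
\end{equation}
The local form also shows that the order is upper semicontinuous.

\begin{lemma}\label{lem:semicont}
Let $q_\nu\to q$, and let $k$-tuples $f^\nu$ of solutions for $q_\nu$ converge to $f$, both smoothly near $p$. Then there is a neighborhood $U$ of $p$ such that $\sum_{x\in U}\ord_xf^\nu\leq\ord_pf$ for large $\nu$.
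\end{lemma}

\begin{proof}
We may assume that $f$ is independent. Let $\vartheta\geq0$ be a cut-off function which equals one near $p$ and whose support contains no other zero of $\tau$. By \eqref{eq:subharmonic},
\[
\limsup_\nu\,\pi\sum_x\vartheta(x)\ord_xf^\nu\leq\int\vartheta|q|^2+\int(\del\delbar\vartheta)\log\tau\,.
\]
If we replace $\vartheta(z)$ by $\vartheta(z/\varepsilon)$, the right hand side tends to $\pi\ord_pf$ as $\varepsilon\to0$. Since orders are integers, the lemma follows.
\end{proof}

\subsection{Unipotent monodromy}
Dividing the sheaf $\cO(L)$ by its global sections creates new global sections. The following lemma iterates this observation.

\begin{lemma}\label{lem:iteration}
Let $\cF\subset\cO(L)$ be the sheaf of sections vanishing on an effective divisor. Let $c_{-1},\dots,c_s$ be integers with $c_{l+1}=2gc_l-c_{l-1}$ and $c_0,\dots,c_{s-1}>0$, and assume
\[
\chi(\cF)=c_0-c_{-1}\,,\qquad h^0(\cF)\geq c_0\,.
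\]
Then there is a linear system with monodromy $V\subset\cF$ of rank $N=c_0+\dots+c_{s-1}$ such that $\chi(\cF/V)=c_s-c_{s-1}$ and $h^0(\cF/V)\geq c_s$. Moreover,
\begin{equation}\label{eq:telescope}
N\chi(\cF)+(g-1)N^2=\tfrac12(c_sc_{s-1}-c_0c_{-1})\,.
\end{equation}
The same holds over $\C$ for the sheaf $\cO(E)$.
\end{lemma}

\begin{proof}
Suppose that $V$ has been constructed up to step $l$, and that $H^2(\cF/V)=0$. Choose $A\subset H^0(\cF/V)$ of dimension $c_l$. By unique continuation the constant sheaf $A$ injects into $\cF/V$. Its preimage $V'\subset\cF$ is locally constant. The cohomology sequence of
\[
0\to A\to\cF/V\to\cF/V'\to0
\]
shows that $H^2(\cF/V')=0$ and that $H^1(\cF/V')$ surjects onto $H^2(M,A)\cong A$. It also gives
\[
\chi(\cF/V')=c_l-c_{l-1}+(2g-2)c_l=c_{l+1}-c_l\,.
\]
Hence $h^0(\cF/V')\geq c_{l+1}$. In this step both sides of \eqref{eq:telescope} increase by $gc_l^2-c_lc_{l-1}$.
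\end{proof}

Assume that $a^2+b^2>2gab$ and define $m_l$ as in the introduction. The number $m_l^2-m_{l-1}m_{l+1}=m_l^2+m_{l-1}^2-2gm_lm_{l-1}$ is independent of $l$ and positive. So from $m_1$ on the sequence decreases strictly as long as it is positive, and the index $s$ exists.

\begin{theorem}\label{thm:outer}
If $a^2+b^2>2gab$, then $w_g(a,b)\geq\frac12(m_0m_1-m_sm_{s+1})$. Moreover, $w_1(m,m)\geq\frac12m(m-1)$.
\end{theorem}

\begin{proof}
We may assume $a\leq b$. Apply Lemma~\ref{lem:iteration} to $\cO(L)$ with $c_l=m_{l+1}$, and insert \eqref{eq:telescope} into \eqref{eq:Pluecker}.

For the second claim let $\cF$ be the sheaf of sections vanishing at a point $p$, and let $c_l=m-1-l$. We obtain a system $V$ of rank $N=\frac12m(m-1)$ with $\ord_pV\geq N$. Since $g=1$ and $\chi(L)=0$, the claim follows from \eqref{eq:Pluecker}.
\end{proof}

\section{Counting Weierstrass points}\label{sec:count}

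In this section we attach a cohomology class to the condition of having $n$ Weierstrass points, and compute it. Weierstrass points can collide. By Lemma~\ref{lem:semicont} they do not cancel when this happens, and we shall see that collisions occur in real codimension two. We fix $k\geq1$ and an effective divisor $\fb$, and put $\chi=\chi(L)-\deg\fb$.

\subsection{Jets along divisors}
For $\sigma\in\R$ let $L_\sigma$ be the bundle with Hopf field $\sigma Q$. For $\bp=(p_1,\dots,p_n)\in M^n$ put
\[
\fd(\bp)=\fb+(k+1)(p_1+\dots+p_n)\,.
\]
Let $\cJ_{\sigma,\bp}$ be the space of germs of holomorphic sections of $L_\sigma$ along $\fd(\bp)$ which vanish on $\fb$, modulo those which vanish on $\fd(\bp)$. It has dimension $(k+1)n$.

\begin{lemma}
The spaces $\cJ_{\sigma,\bp}$ form a topological vector bundle over $\R\times M^n$. Continuous families of local holomorphic sections vanishing on $\fb$ give continuous sections of $\cJ$.
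\end{lemma}

\begin{proof}
We first drop the condition of vanishing on $\fb$. Fix $(\sigma_0,\bp_0)$ and small disjoint discs about the points of $\fd(\bp_0)$. On their union choose solutions $e_l(\sigma)$, continuous in $\sigma$, which for $\sigma=\sigma_0$ form a basis modulo $\fd(\bp_0)$. By Lemma~\ref{lem:semicont} for a single section, the vanishing of a solution $f$ on $\fd(\bp)$ is a closed condition on $(\sigma,\bp,f)$. Therefore the $e_l(\sigma)$ remain independent modulo $\fd(\bp)$ near $(\sigma_0,\bp_0)$, and so remain a basis.

Along a convergent sequence $(\sigma_\nu,\bp_\nu,f_\nu)$ the coordinates of $f_\nu$ in this basis are bounded, since otherwise rescaling would give a relation among the $e_l$ in the limit. By closedness they converge to the coordinates of the limit. Thus the transition functions are continuous. Finally, $\cJ$ is the kernel of the surjection onto the jets along $\fb$.
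\end{proof}

Put $\cE=\Hom_\H(\H^k,\cJ)$. An element $\varphi\in\cE$ has a component $\varphi_x\colon\H^k\to\H^{(k+1)n_x}$ at each point $x$ which occurs $n_x\geq1$ times in $\bp$. The target is flagged by the vanishing order. If $\varphi_x$ is injective, its vanishing orders are $\fb(x)+l_r$, and the numbers $l_r-r+1$ are the parts of a partition $\lambda$. The maps with given $\lambda$ form the preimage $\Omega_\lambda$ of a quaternionic Schubert cell. This is a connected, cooriented submanifold of real codimension $4|\lambda|$. The non-injective maps are stratified by rank, in codimension at least $4((k+1)n_x-k+1)\geq4n_x+4$.

Let $Z\subset\cE$ be the set of those $\varphi$ for which every $\varphi_x$ is either non-injective or has $|\lambda|\geq n_x$. Equivalently, any $k$-tuple of germs representing $\varphi$ has
\[
\ord_x\geq k\,\fb(x)+n_x\qquad\text{for all $x$}\,.
\]
By Lemma~\ref{lem:semicont} the set $Z$ is closed.

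\subsection{The Weierstrass class}
Let $Z^\circ\subset Z$ be the part where the $p_l$ are distinct and do not lie in $\fb$, and where all $\varphi_x\in\Omega_{(1)}$. This is a cooriented submanifold of codimension $4n$. Every fiber of $Z$ has codimension at least $4n$, and every coincidence of points costs two more. So the closed set $Z'=Z\setminus Z^\circ$ is a finite union of submanifolds of codimension at least $4n+2$. By Alexander duality, cohomology with supports in $Z'$ vanishes in degrees up to $4n+1$. Hence
\[
H^{4n}(\cE,\cE\setminus Z)\cong H^{4n}(\cE\setminus Z',\cE\setminus Z)\,,
\]
and the Thom class of $Z^\circ$ extends uniquely to a class supported on $Z$.

The same argument works equivariantly for $\mathbf{Sp}(k)$, using the Grassmannians $G_k(\H^N)$ to approximate its classifying space. We use real coefficients and write $H^*(B\mathbf{Sp}(k))=\R[Y_1,\dots,Y_k]^{S_k}$, where the $Y_r$ are the squares of the weights of the maximal torus. The class of $\Omega_{(1)}$ generates $H^4(B\mathbf{Sp}(k),\Z)$, and we coorient $\Omega_{(1)}$ so that it equals $\sum Y_r$.

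\begin{definition}
The {\em Weierstrass class} $\zeta_n\in H^{4n}_{\mathbf{Sp}(k)}(M^n)$ is the restriction of the extended Thom class to the zero section of $\cE$.
\end{definition}

Three properties follow from the uniqueness of the extension.
\begin{enumerate}
\item The class is the same on every slice $\sigma=\text{const}$. We may therefore compute it for $Q=0$, where it is the class of the complex bundle $E(-\fb)$ with empty divisor.
\item Where $\bp$ splits into two groups without a common point, $\cE$ and $Z$ are products, and so is the class.
\item Let $H\subset H^0(L)$ vanish on $\fb$. Taking jets gives a section of $\Hom(\Sigma,\cJ)$ over $M^n\times G_k(H)$, where $\Sigma$ is the tautological bundle. If $\zeta_n$ is nonzero on $M^n\times G_k(H)$, this section meets $Z$. So there is a $k$-dimensional $V\subset H$ with $\ord V\geq k\deg\fb+n$.
\end{enumerate}

Let $\omega\in H^2(M^n)$ be the class of a point, pulled back from the first factor, and put
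\[
F=\sum_{n\geq0}\frac{t^n}{n!}\int_{M^n}\zeta_n\,,\qquad
\tilde F=\sum_{n\geq1}\frac{t^n}{(n-1)!}\int_{M^n}\zeta_n\,\omega\,.
\]

\begin{theorem}\label{thm:class}
Let $x_r=t^2Y_r+\cdots$ be the power series with $x_r(1+x_r)=t^2Y_r$. Then
\[
F=\prod_{r=1}^k(1+x_r)^{\chi}\prod_{r,s=1}^k(1+x_r+x_s)^{g-1}\,,\qquad
\tilde F=F\,t^{-1}\sum_{r=1}^kx_r\,.
\]
\end{theorem}

We first prove this on the Riemann sphere by localization. Then we show that $\log F$ is a sum of local contributions, so that the sphere determines all other cases. This exponential structure is familiar from multiple point formulas in algebraic geometry \cite{Kazarian,Rennemo}. In both steps $Q=0$ and $\fb=0$.

\subsection{The Riemann sphere}
Let $E=\cO(d)$ over $\C\P^1$. Rotations and scalar multiplication give an action of a $2$-torus, and $\zeta_n$ has an equivariant extension. The jet $z^l$ at $0$ has weight $e+l\kappa$, and the tangent space there has weight $-\kappa$. At $\infty$ the pair $(e,\kappa)$ is replaced by $(e+d\kappa,-\kappa)$. The localization formula and property (2) give
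\[
F=\Phi(e,\kappa)\,\Phi(e+d\kappa,-\kappa)\big|_{e=\kappa=0}\,,\qquad
\Phi(e,\kappa)=\sum_n\frac{u^n}{n!}\,\zeta_n\big|_{(0,\dots,0)}\,,
\]
where $u=-t/\kappa$. With $\Delta$ the Vandermonde determinant, put
\[
P_l(Y)=\prod_{s=0}^{l-1}\bigl(Y-(e+s\kappa)^2\bigr)\,,\qquad
s_\lambda=\frac{\det\bigl(P_{l_s}(Y_r)\bigr)}{\Delta(Y)}\,,
\]
where $l_1<\dots<l_k$ corresponds to $\lambda$ as above. The $s_\lambda$ are factorial Schur polynomials. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. We claim that
\begin{equation}\label{eq:Pieri}
\zeta_n\big|_{(0,\dots,0)}=\sum_{|\lambda|=n}f^\lambda s_\lambda\,.
\end{equation}

The left hand side is supported on the fiber of $Z$, so it is a real combination of the classes of the closures $\overline\Omega_\lambda$ with $|\lambda|=n$. To identify these we use their vanishing property, as in \cite{KT}. The coordinate embedding in $\Omega_\mu$ is fixed by a subtorus on which $Y_r=(e+l_r(\mu)\kappa)^2$. If $|\mu|\leq n$ and $\mu\neq\lambda$, it does not lie in $\overline\Omega_\lambda$, so the class of $\overline\Omega_\lambda$ vanishes at this value of $Y$. On the other hand, $s_{\mu'}$ vanishes there unless $\mu'\subset\mu$, and $s_\mu$ does not vanish. Expanding in the $s_{\mu'}$ shows that the class of $\overline\Omega_\lambda$ is a multiple of $s_\lambda$, and the factor is constant by degree. To find the coefficients put $e=\kappa=0$. Then $s_\lambda$ becomes the Schur polynomial, and we may move $(0,\dots,0)$ to a configuration of distinct points, where $\zeta_n=(\sum Y_r)^n$. This proves \eqref{eq:Pieri}.

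Since $f^\lambda/|\lambda|!=\det\bigl(1/(l_r-s+1)!\bigr)$, the Cauchy-Binet formula turns $\Phi$ into a Wronskian,
\[
\Phi=\frac{\det\bigl(\del_u^{s-1}\phi(Y_r)\bigr)}{\Delta(Y)}\,,\qquad
\phi(Y)=\sum_{l\geq0}P_l(Y)\frac{u^l}{l!}\,.
\]
We have $\del_u\phi=\bigl(Y-(e+\kappa t\del_t)^2\bigr)\phi$. Therefore $v=\del_u\log\phi=-\kappa\,\del_t\log\phi$ solves the Riccati equation
\begin{equation}\label{eq:Riccati}
v=Y-(e-tv)^2+\kappa t\,\del_t(tv)\,.
\end{equation}
This shows that $v$ is a power series in $t$ with coefficients in $\R[Y,e,\kappa]$. From $\del_u^s\phi=\phi\cdot(v-\kappa\del_t)^s1$ we get
\[
\Phi=\Psi\prod_r\phi(Y_r)\,,
\]
where $\Psi$ also has polynomial coefficients, and $\Psi=\Delta(v)/\Delta(Y)$ at $\kappa=0$.

At $e=\kappa=0$ equation \eqref{eq:Riccati} gives $t^2v=x$. So $Y_r-Y_s=(v_r-v_s)(1+x_r+x_s)$, and the two factors $\Psi$ together contribute $\prod_{r\neq s}(1+x_r+x_s)^{-1}$. Differentiating \eqref{eq:Riccati} at $e=\kappa=0$ yields
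\[
v_e=\frac{2tv}{1+2x}=\del_t\log(1+x)\,,\qquad
-2v_\kappa=\frac{-2tv}{(1+2x)^2}=\del_t\log\frac{1+x}{1+2x}\,.
\]
For each $r$, the logarithmic $t$-derivative of the product of the two factors $\phi(Y_r)$ is
\[
\kappa^{-1}\bigl(v(e+d\kappa,-\kappa)-v(e,\kappa)\bigr)\,,
\]
which tends to $d\,v_e-2v_\kappa$. So these factors contribute $(1+x_r)^{d+1}(1+2x_r)^{-1}$. This is the formula for $F$ in genus zero.

To obtain $\tilde F$, lift the class of a point to the equivariant class of $0\in\C\P^1$. Its sum over all factors restricts to $-\kappa n_0$ at a fixed point with $n_0$ entries equal to $0$. Thus $\Phi(e,\kappa)$ is replaced by $-\kappa t\,\del_t\Phi(e,\kappa)$. In the limit this multiplies $F$ by $t\sum v_r=t^{-1}\sum x_r$.

\subsection{Locality}
Now let $M$ and $E$ be arbitrary. Choose a meromorphic quadratic differential and a meromorphic section of $E$ whose zeros and poles are all simple and distinct. We call these the {\em special points}. Elsewhere $M$ is flat, with coordinate changes $z\mapsto\pm z+c$, and $E$ is trivialized. The special points are of four types, and each type has a single local model. Their numbers satisfy
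\begin{equation}\label{eq:types}
N_1-N_2=4g-4\,,\qquad N_3-N_4=\deg E\,.
\end{equation}

For a finite ordered set $I$ let $E^{[I]}$ be the holomorphic bundle over $M^I$ of sections of $E$ modulo $(k+1)\sum_{l\in I}p_l$. Then $\cE_I=E^{[I]}\otimes_\C\C^{2k}$.

Fix a small $\delta>0$. On each $E^{[n]}$ we choose a smooth semidefinite hermitian form $h_n$ which is definite along the small diagonal and vanishes on configurations of diameter greater than $\delta$. When $p_1$ is at distance more than $4\delta$ from the special points, we identify $E^{[n]}$ with the polynomials of degree less than $(k+1)n$ in $z-z(p_1)$. We declare the monomials orthonormal, and multiply by a fixed even cut-off function of the differences $z(p_l)-z(p_1)$. Near a special point we use an extension of this form, chosen once and for all on the local model. Let $h_I$ be the sum of the pull backs of $h_{|A|}$ under the projections $E^{[I]}\to E^{[A]}$, for all nonempty $A\subset I$. It is definite, as one sees from the classes $A$ of coinciding points. If $I=I'\sqcup I''$, and the two groups of points are more than $\delta$ apart, then $E^{[I]}=E^{[I']}\oplus E^{[I'']}$ is an orthogonal sum.

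The metric $h_I$ and its Chern connection determine the Mathai-Quillen form $\Theta_I$ on $\cE_I$, equivariant for the maximal torus of $\mathbf{Sp}(k)$. This is a Thom form of Gaussian decay which depends locally on the metric and the connection and is multiplicative for direct sums \cite{MQ}.

In local coordinates $Z_I$ is semialgebraic. So integration over $Z_I^\circ$ defines a current $[Z_I]$ of locally finite mass. Its boundary is a locally flat chain supported in $Z_I'$, and therefore vanishes for dimension reasons \cite[4.1.20]{Federer}. Since $Z_I$ is invariant under the torus and under dilations of the fibers, the push forward
\[
z_I=\pi_*\bigl([Z_I]\wedge\Theta_I\bigr)
\]
converges. It is a closed current on $M^I$, polynomial in the torus weights, which represents $\zeta_{|I|}$. We have $z_I=z_{I'}\times z_{I''}$ wherever the two groups are more than $\delta$ apart.

Define closed currents $\xi_I$ recursively by
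\[
z_I=\sum_{\{A_1,\dots,A_r\}}\xi_{A_1}\times\dots\times\xi_{A_r}\,,
\]
where the sum runs over all partitions of $I$. By induction $\xi_I=0$ wherever $I$ splits as above. So $\xi_n$ is supported on configurations of diameter at most $n\delta$. Let $\gamma_n$ be its push forward to the first factor $M$. The component of degree zero of this closed current is a constant $C_n$, and the exponential formula gives
\[
\log F=\sum_{n\geq1}\frac{t^n}{n!}\int_M\gamma_n\,,\qquad
\tilde F=F\sum_{n\geq1}\frac{t^n}{(n-1)!}\,C_n\,.
\]

Fix $n$. Near any point, $\gamma_n$ depends only on the data within a distance of order $n\delta$. Away from the special points it is translation invariant and given by the flat model. Hence $C_n$ is the same for all $(M,E)$ for which $\delta$ is small enough. Likewise, $\int_M\gamma_n$ is a linear function of the vector
\[
(\area,N_1,N_2,N_3,N_4)\,,
\]
with coefficients which depend only on $n$, $\delta$ and the models. By \eqref{eq:types}, the value which Theorem~\ref{thm:class} predicts for $\int_M\gamma_n$ is also linear in this vector. On $\C\P^1$ the only linear constraint is $N_2=N_1+4$, so we can choose five sets of data on $\C\P^1$ whose vectors span $\R^5$. Take $\delta$ small enough for these five and for $M$. The two linear functions agree on the five vectors, and hence on $M$. This proves Theorem~\ref{thm:class}.\qed

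\section{Estimates on the Willmore energy}\label{sec:estimates}

\subsection{The general estimate}
For $\theta\in\{0,1\}$ and $1\leq k\leq a$ define
\begin{equation}\label{eq:I}
I_\theta=\Res_{x=0}\,\Bigl(\sum_rx_r\Bigr)^\theta\Delta(x)^2\prod_{r,s=1}^k(1+x_r+x_s)^g\prod_{r=1}^k\frac{dx_r}{x_r^a(1+x_r)^b}\,.
\end{equation}

\begin{theorem}\label{thm:general}
Let $H\subset H^0(L)$ have dimension $a$ and vanish on an effective divisor $\fb$, and define $b$ by $a-b=\chi(L)-\deg\fb$. If $I_\theta\neq0$, then $H$ has a $k$-dimensional subspace $V$ with
\[
\ord V\geq k\deg\fb+2k(a-k)-\theta\,,
\]
and
\[
\tfrac{1}{4\pi}W(L)\geq k\bigl(a+b-(g+1)k\bigr)-\theta\,.
\]
\end{theorem}

\begin{proof}
The cohomology ring of $G_k(\H^a)$ is that of $G_k(\C^a)$ with degrees doubled, the $Y_r$ playing the role of Chern roots. So the integral of a symmetric series $f(Y)$ over $G_k(H)$ is a nonzero multiple of the residue of $f\,\Delta(Y)^2\prod Y_r^{-a}dY_r$. Insert $F$ or $\tilde F$ from Theorem~\ref{thm:class}, put $t=1$, and substitute $Y_r=x_r(1+x_r)$. Since
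\[
\Delta(Y)^2\prod_rdY_r=\pm\Delta(x)^2\prod_{r,s}(1+x_r+x_s)\prod_rdx_r\,,
\]
we obtain $\pm I_0$ or $\pm I_1$. Only the terms of degree $k(a-k)$ in $Y$ contribute, and they come from $n=2k(a-k)-\theta$. Thus $\zeta_n$ is nonzero on $M^n\times G_k(H)$, and property (3) gives $V$. Now apply \eqref{eq:Pluecker}.
\end{proof}

For $k=1$ we can decide completely when this applies.

\begin{corollary}\label{cor:Clifford}
If $a,b\geq1$ and $c=a+b-g-1\geq1$, then $w_g(a,b)\geq\max(1,c-1)$.
\end{corollary}

\begin{proof}
For $k=1$ the number $I_\theta$ is the coefficient of $x^{a-1-\theta}$ in $f=(1+2x)^g(1+x)^{-b}$. The equation
\[
(1+x)(1+2x)f'=\bigl(2g(1+x)-b(1+2x)\bigr)f
\]
is a three term recursion for these coefficients. If $I_0=I_1=0$, all later coefficients vanish. This is impossible, since $f$ has a pole. Hence $w_g(a,b)\geq c-1$. If $c=1$, the substitution $x=u/(1-u)$ gives $I_0=\binom{g}{a-1}$, which is nonzero since $a-1=g+1-b\leq g$.
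\end{proof}

From now on we write
\begin{equation}\label{eq:k}
a+b=(2g+2)k+\epsilon\,,\qquad-g\leq\epsilon\leq g+1\,.
\end{equation}
This $k$ realizes the maximum $\nu_g(a,b)$. The integrand in \eqref{eq:I} oscillates, but there are two situations in which no cancellation occurs.

\subsection{Bundles of spin degree}

\begin{theorem}\label{thm:spin}
Let $g\geq2$ and $a=b=m$. Then $w_g(m,m)\geq\nu_g(m,m)$ if $gk$ is even, and $w_g(m,m)\geq\nu_g(m,m)-1$ if $gk$ is odd.
\end{theorem}

\begin{proof}
We may assume $k\geq1$, and \eqref{eq:k} gives $k\leq m$. Let $\theta\in\{0,1\}$ be the parity of $gk$. Since $\epsilon$ is even, $\epsilon\geq\theta-g$. So the numerator in \eqref{eq:I} has degree
\[
\theta+2(k-1)+g(2k-1)\leq2m-2
\]
in each variable. We may therefore replace each residue by the integral along the line $x_r=-\frac12+is_r$. It suffices to show that
\[
J=\int_{\R^k}\Bigl(\sum_rs_r\Bigr)^\theta\prod_rs_r^g\prod_{r<l}(s_r+s_l)^{2g-2}\;
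\frac{\prod_{r<l}(s_r^2-s_l^2)^2}{\prod_r(\frac14+s_r^2)^m}\,ds
\]
is nonzero. Indeed, $J$ is a multiple of $I_0$ if $\theta=0$, and a combination of $I_0$ and $I_1$ if $\theta=1$.

If $g$ is even, the integrand is positive almost everywhere. If $g$ is odd, expand $(\sum s_r)^\theta\prod_{r<l}(s_r+s_l)^{2g-2}$ into monomials. All coefficients are nonnegative. A monomial contributes a positive amount to $J$ if all its exponents are odd, and zero otherwise. Such a monomial occurs. Take $s_{2r-1}s_{2r}^{2g-3}$ from the factor $(s_{2r-1}+s_{2r})^{2g-2}$, take a pure power from each of the other factors, and take $s_k$ from $\sum s_r$ if $k$ is odd.
\end{proof}

\subsection{Bundles of arbitrary degree}
The substitution $x_r=u_r/(1-u_r)$ gives
\[
I_0=\Res_{u=0}\,\Delta(u)^2\prod_{r,s}(1-u_ru_s)^g\prod_r(1-u_r)^\epsilon\,\frac{du_r}{u_r^a}\,.
\]
Assume that $\epsilon=0$ and put $N=a-k$. Then $I_0$ is $\pm k!$ times the coefficient of the Schur function of the rectangle $(N^k)$ in $\prod(1-u_ru_s)^g$. All contributions have the same degree $kN$, and hence the same sign. Thus $I_0=\pm k!\,\gamma(k,N)$, where $\gamma(k,N)$ is the multiplicity of $\det^N$ in the $\mathbf{Gl}(k,\C)$-module $\Lambda_k^{\otimes g}$, and
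\[
\Lambda_k=\Lambda^\bullet(\C^k\otimes\C^k)=\bigoplus_{\lambda\subset(k^k)}S_\lambda\otimes S_{\lambda'}\,.
\]
Here $S_\lambda$ is the irreducible module of highest weight $\lambda$, and $\lambda'$ is the conjugate partition. Note also that
\begin{equation}\label{eq:cones}
a^2+b^2-2gab=(2g+2)(k^2+N^2-2gkN)\,.
\end{equation}

We use two known facts about tensor products for $\mathbf{Gl}(N,\C)$. First, if the sum of $\lambda$ and the reverse of $\mu$ is a dominant weight, then it occurs in $S_\lambda\otimes S_\mu$ \cite{PRV}. Second, for $\rho=(N-1,\dots,1,0)$, every dominant weight which is at most $2\rho$ in the dominance order occurs in $S_\rho\otimes S_\rho$ \cite[Theorem 6]{BZ}.

\begin{lemma}\label{lem:positive}
Let $g\geq2$ and $k,N\geq1$. If $k^2+N^2\leq2gkN$ and $kN$ is even, then $\gamma(k,N)>0$.
\end{lemma}

\begin{proof}
The number $\gamma(k,N)$ is the coefficient of $s_{(N^k)}$ in the symmetric function $(\sum_\lambda s_\lambda s_{\lambda'})^g$, which is invariant under conjugation of partitions. Moreover, the dual of $\Lambda_k$ is $\Lambda_k\otimes\det^{-2k}$. Hence
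\[
\gamma(k,N)=\gamma(N,k)=\gamma(k,2gk-N)\,.
\]
Both operations preserve the hypotheses. Minimizing $k+N$, we may assume $N\leq k\leq gN$, and we have to find $\det^k$ in $\Lambda_N^{\otimes g}$. Since $\Lambda_N$ contains the trivial module and $\det^{2N}$, it suffices to treat $g=2$ and $N\leq k\leq3N$. By the symmetry $k\mapsto4N-k$ we may assume $N\leq k\leq2N$. The case $N=1$ is clear, so let $N\geq2$.

The integer $\frac12N(k-N+1)$ lies between $1$ and $\frac12N(N+1)$. Write it as $\frac12r(r-1)+l$ with $1\leq l\leq r\leq N$, and let
\[
\mu=(r-1,\dots,1,0)+(1^l,0^{r-l})\,.
\]
Then $\mu_s+\mu'_{r+1-s}$ equals $r+1$ for $s\leq l$, and $r-1$ for $l<s\leq r$. By the first fact, applied in rank $r$, the module $S_\mu\otimes S_{\mu'}\subset\Lambda_N$ contains $S_\beta$ for
\[
\beta=\bigl((r+1)^l,(r-1)^{r-l},0^{N-r}\bigr)\,.
\]
Note that $\beta_1-\beta_N\leq N$. The weight $\beta^*=(k-\beta_N,\dots,k-\beta_1)$ has size $N(N-1)$, and its entries also differ by at most $N$. Therefore
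\[
\sum_{s\leq p}\beta^*_s=p(N-1)+\frac1N\sum_{s\leq p<s'}(\beta^*_s-\beta^*_{s'})\leq p(N-1)+p(N-p)=\sum_{s\leq p}2\rho_s\,.
\]
By the second fact, and since $\rho'=\rho$, we have $S_{\beta^*}\subset S_\rho\otimes S_\rho\subset\Lambda_N$. Finally, $S_\beta\otimes S_{\beta^*}$ contains $\det^k$.
\end{proof}

\begin{theorem}\label{thm:inner}
Let $a^2+b^2\leq2gab$. Then $w_g(a,b)\geq\frac{(a+b)^2}{4(g+1)}-2(a+b)$. If $g\geq2$, $\epsilon=0$ and $k(a-k)$ is even, then $w_g(a,b)\geq\nu_g(a,b)$.
\end{theorem}

\begin{proof}
The second claim follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:positive}. The hypotheses of the lemma, including $N\geq1$, hold by \eqref{eq:cones}.

For $g=1$ we have $a=b$, and the first claim follows from Theorem~\ref{thm:outer}. Let $g\geq2$. We may assume $a\geq b$ and $a+b>8(g+1)$. Write
\[
a+b=(4g+4)l+r\,,\qquad0\leq r<4g+4\,,\quad l\geq2\,.
\]
For a divisor $\fb$ of degree $r$ there is a linear system of dimension $a_0=a-r$ vanishing on $\fb$. We have
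\[
\frac13\leq\frac{l-1}{l+1}\leq\frac{a_0}{b}\leq\frac ab\,,
\]
so that $a_0^2+b^2\leq2ga_0b$. The pair $(a_0,b)$ has $\epsilon=0$ and $k=2l$. Theorem~\ref{thm:general} and Lemma~\ref{lem:positive} give
\[
w_g(a,b)\geq\frac{(a+b-r)^2}{4(g+1)}\geq\frac{(a+b)^2}{4(g+1)}-2(a+b)\,.\qedhere
\]
\end{proof}

\section{Bundles of nearly minimal energy}\label{sec:examples}

When Willmore energy concentrates at a point, holomorphic sections converge to sections of a sheaf with a cusp-like singularity \cite{Schmidt,OS}. To construct examples we go in the opposite direction. The singular sheaves we start with are of the kind which appears in Wilson's adelic Grassmannian \cite{Wilson}.

\subsection{Smoothing of cusps}
Let $E$ be a complex holomorphic line bundle. At finitely many points $p$ fix a coordinate, a frame of $E$, and a finite dimensional complex space $V_p$ of germs of holomorphic functions. Let $P_p$ be the monic differential operator with meromorphic coefficients whose kernel is $V_p$. Denote by $\cF$ the sheaf of meromorphic sections of $E$ which lie in $P_p\cO$ at each $p$ and are holomorphic elsewhere.

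\begin{theorem}\label{thm:smoothing}
For every $\eta>0$ there is a smooth Hopf field on $L=E\otimes_\C\H$ with
\[
h^0(L)\geq\dim_\C H^0(\cF)\qquad\text{and}\qquad W(L)<4\pi\sum_p\ord_pV_p+\eta\,.
\]
\end{theorem}

We insert a concentrated Hopf field at each $p$. The sections of $\cF$ survive if a certain finite matrix vanishes, and we achieve this by adding a small Hopf field elsewhere. The required quadratic term is indefinite, a phenomenon which is also exploited for the conformal constraint in \cite{KS,OS}.

\begin{proof}
{\em The concentrated Hopf field.} We may assume that there is at least one point $p$. Rescale the coordinates so that the discs $|z|\leq2$ are disjoint, and so that $V_p$ is holomorphic there with no Weierstrass point other than $p$. Let $k=\dim V_p$, and add to a basis of $V_p$ small quaternionic polynomials of degree less than $k$. At any $z$ this changes the Wronskian matrix arbitrarily, and singular quaternionic matrices have real codimension four. By Sard's Theorem we obtain quaternionic systems $V^\nu\to V_p\otimes\H$, for $q=0$, without Weierstrass points in $|z|\leq2$.

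Let $P^\nu$, $\beta_\nu$ and $\tau_\nu$ be the data \eqref{eq:P} of $V^\nu$. If $\delbar f=0$, then $\delbar(P^\nu f)$ is given by an operator of order $k$ in $\del$, with leading coefficient $-\beta_\nu j$, which annihilates $V^\nu$. Hence
\[
\delbar(P^\nu f)=-\beta_\nu j\,P^\nu f\,.
\]
Away from $p$ we have $P^\nu\to P_p$ and $\beta_\nu\to0$ smoothly. By \eqref{eq:Toda} and Stokes' Theorem,
\[
\int_{|z|<2}|\beta_\nu|^2\to\pi\ord_pV_p\,.
\]
We put $q_\nu=-\vartheta\beta_\nu$, where $\vartheta$ is a cut-off function in $|z|<2$ which equals one near $|z|\leq1$. The energy of this Hopf field tends to $4\pi\sum\ord_pV_p$.

{\em Reduction to a matrix.} Let $M'$ be the complement of the discs $|z|<1$. Let $\mathcal{A}_p$ be a closed complement of $V_p$ in the space of holomorphic functions of class $C^{k+1,1/2}$ on $|z|\leq1$. The operator
\begin{gather*}
T\colon C^{1,1/2}(M',E)\oplus\bigoplus_p\mathcal{A}_p\to C^{0,1/2}(M',\bar KE)\oplus C^{1,1/2}(\del M',E)\,,\\
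T(\psi,f)=\bigl(\delbar\psi,\,(\psi-P_pf)|_{\del M'}\bigr)
\end{gather*}
is Fredholm. Indeed, up to compact terms we may replace $P_p$ by $\del^k$, and are then left with the jump problem for $\delbar$ on $E$. The kernel of $T$ is $H^0(\cF)$. Let $\psi_1,\dots,\psi_a$ be a basis.

Every class in the cokernel is represented by a smooth form with compact support in the interior of $M'$. To see this, first remove the first component by solving $\delbar$ on $M'$. Split the second component as $\gamma_++\gamma_-$, where $\gamma_-$ extends holomorphically to $|z|>1$, and $\gamma_+$ extends to the disc and vanishes to high order at $p$. By variation of constants, $\gamma_+=P_pf$. So the class is represented by $-\delbar(\vartheta\gamma_-)$. By Weyl's Lemma, a basis of linear forms on the cokernel is therefore given, on such representatives, by integration against independent holomorphic sections $\phi_1,\dots,\phi_b$ of $KE^{-1}$ on the interior of $M'$. We may assume $a\geq1$. Choose a coordinate disc $U$, disjoint from the discs $|z|\leq2$, on which the Wronskian of the $\psi_r$ has no zeros.

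Extend $T$ quaternionically. Let $T+R$ be the operator obtained by replacing $P_p$ with $P^\nu$ and $\delbar$ with $\delbar-(q_\nu+q)j$, where $q$ is supported in $U$. Then $R\to0$ in norm as $\nu\to\infty$ and $q\to0$. For large $\nu$, the kernel of $T+R$ injects into $H^0(L)$ for the Hopf field $q_\nu+q$: the pieces $\psi$ and $P^\nu f$ form a continuous weak solution, which is smooth by ellipticity.

Let $G$ be a complex linear inverse of $T$ modulo kernel and cokernel. Let $\iota$ be the inclusion of the kernel and $\pi$ the projection onto the cokernel. If the quaternionic $b\times a$ matrix
\[
\cM_\nu(q)=\pi R(1+GR)^{-1}\iota
\]
vanishes, then $(1+GR)^{-1}$ maps the kernel of $T$ into that of $T+R$. So it remains to find small zeros of $\cM_\nu$. As $\nu\to\infty$, this map converges uniformly for small $q$ to
\[
\cM_\infty(q)=\cM^1(q)+\cM^2(q)+O(\|q\|^3)\,,
\]
where
\[
\cM^1_{lr}=-\Bigl(\int\phi_l\,q\,\bar\psi_r\Bigr)j\,,\qquad
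\cM^2_{lr}=\int\phi_l\,q\,\overline{G(q\bar\psi_r)}\,.
\]
The functions $\phi_l\bar\psi_r$ are linearly independent on $U$. Thus $\cM^1$ has a linear right inverse $v'\mapsto q'(v')$ on the matrices with entries in $\C j$.

{\em The quadratic term.} We have to reach the complex matrices with $\cM^2$. Let $\Lambda$ be the monic holomorphic operator of order $a$ on $U$ which annihilates the $\psi_r$, and let $\Lambda^t$ be its formal transpose. For $\rho\in C_c^\infty(U)$ put $q=\overline{\Lambda^t\rho}$. Lagrange's identity gives
\[
\psi_r\Lambda^t\rho=\del(C_r\rho)\,,
\]
where $C_1,\dots,C_a$ are holomorphic operators in $\del$ of order less than $a$. Their coefficient matrix is the Wronskian matrix of the $\psi_r$ times an invertible triangular matrix, so it is invertible. Now $q\bar\psi_r=\delbar\,\overline{C_r\rho}$. Hence $\cM^1(q)=0$, and $G(q\bar\psi_r)$ equals $\overline{C_r\rho}$ up to an element of the kernel, which does not contribute to $\cM^2$. We obtain the local expression
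\begin{equation}\label{eq:quadratic}
\cM^2_{lr}=\int\phi_l\,\overline{\Lambda^t\rho}\;C_r\rho\,.
\end{equation}
In particular, $\cM^2$ is additive on functions $\rho$ with disjoint supports.

Let $U'\subset U$ be any disc and $(c_{lr})$ a nonzero complex matrix. The operator $\sum c_{lr}\phi_lC_r$ is nonzero. Let $s<a$ be its order and $e$ its leading coefficient. Choose $\rho_0\in C_c^\infty(U')$ with $\int e|\rho_0|^2\neq0$, and put $\rho=\rho_0\exp(\xi z-\bar\xi\bar z)$. For large $\xi\in\C$,
\[
\Re\sum c_{lr}\cM^2_{lr}=\pm\Re\Bigl(\bar\xi^{\,a}\xi^s\int e|\rho_0|^2\Bigr)+O(|\xi|^{a+s-1})\,,
\]
and this takes both signs because $s\neq a$. So the values of \eqref{eq:quadratic} on $C_c^\infty(U')$ generate $\C^{ab}$ as a convex cone.

B\'ar\'any's theorem \cite{Barany} says that a vector which lies in the convex cone generated by each of $n$ subsets of $\R^n$ is a nonnegative combination of one element from each subset. Applying it to $2ab$ disjoint discs, we see that every complex matrix is a value of \eqref{eq:quadratic}, with $\rho$ supported in any given disc. Choose $q_l^\pm$ of this form, with disjoint supports, whose values are $\pm$ the elements of a real basis of $\C^{ab}$. If $v$ has coordinates $v_l$ with positive and negative parts $v_l^\pm$, put
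\[
q(v)=\sum_l\Bigl(\sqrt{v_l^+}\,q_l^++\sqrt{v_l^-}\,q_l^-\Bigr)\,.
\]
This map is continuous, with $\cM^1(q(v))=0$ and $\cM^2(q(v))=v$. Therefore
\[
\varepsilon^{-2}\cM_\infty\bigl(\varepsilon q(v)+\varepsilon^2q'(v')\bigr)=v+v'+O(\varepsilon)\,,
\]
uniformly for $v+v'$ in the unit ball. Fix a small $\varepsilon$ and then a large $\nu$. The corresponding map for $\cM_\nu$ is at distance less than one from the identity of the unit ball, so it has a zero by Brouwer's Theorem. The added energy is $O(\varepsilon^2)$.
\end{proof}

\subsection{Hyperelliptic examples}
We show that
\begin{equation}\label{eq:upper}
w_g(a,b)\leq\nu_g(a,b)\qquad\text{for all }a,b\geq1\,.
\end{equation}
Let $M$ be a double cover of $\C\P^1$, and let $E_0$ be the pull back of $\cO(a-1)$. At each of the $2g+2$ ramification points, the $a$ pulled back sections are even functions in a suitable coordinate $z$ and frame. Put $c=a+b-g-1$ and define $k$ by \eqref{eq:k}. If $k=0$, then $c\leq0$. Adding $-c$ points to $E_0$ gives a complex bundle of the right degree, with $W=0$.

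Let $k\geq1$. Put $r_p=k$ at $\epsilon+g+1$ of the ramification points and $r_p=k-1$ at the others, so that $\sum r_p=c$. The bundle $E=E_0(-\sum r_pp)$ has degree $a-b+g-1$. With $r=r_p$ take
\[
V_p=\langle z,z^3,\dots,z^{2r-1}\rangle\,,\qquad P_p=z^{-r}\prod_{l=1}^r(z\del-2l+1)\,.
\]
In the frame of $E$ our sections have the form $z^{-r}f$ with $f$ even, and these lie in $P_p\cO$. So $\dim H^0(\cF)\geq a$. Finally,
\[
\sum_p\ord_pV_p=\sum_p\tfrac12r_p(r_p+1)=(g+1)k^2+k\epsilon=\nu_g(a,b)\,,
\]
and Theorem~\ref{thm:smoothing} gives \eqref{eq:upper}.

\subsection{Examples with unipotent monodromy}
Let $a^2+b^2>2gab$. On any $M$ choose a complex line bundle $E_0$ with $\chi(E_0)=m_s-m_{s+1}$. Then $h^0(E_0)\geq m_s$, and we may apply Lemma~\ref{lem:iteration} to the reversed sequence $c_l=m_{s-l}$. We obtain a complex linear system with monodromy $V\subset\cO(E_0)$ of some rank $N$, with $h^0(\cO(E_0)/V)\geq m_0$. Its Wronskian is a section of $E_0^NK^{N(N-1)/2}$, twisted by a flat line bundle. So \eqref{eq:telescope} gives
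\[
\ord V=N\chi(E_0)+(g-1)N^2=\tfrac12(m_0m_1-m_sm_{s+1})\,.
\]
The local monic operators with kernel $V$ patch to a meromorphic operator from $E_0$ to $E=E_0K^N$, and $\chi(E)=m_0-m_1$. Its image $\cF\cong\cO(E_0)/V$ is a sheaf as in Theorem~\ref{thm:smoothing}. Hence $w_g(m_0,m_1)\leq\ord V$.

Together with Theorems~\ref{thm:outer}, \ref{thm:spin} and~\ref{thm:inner}, these two constructions prove our main result.

\begin{theorem}\label{thm:main}
Let $g\geq0$ and $a,b\geq1$, and define $k$ and $\epsilon$ by \eqref{eq:k}.
\begin{enumerate}
\item If $a^2+b^2>2gab$, then
\[
w_g(a,b)=\tfrac12(m_0m_1-m_sm_{s+1})\,.
\]
This is the infimum on every single Riemann surface of genus $g$.
\item If $a^2+b^2\leq2gab$, then
\[
\frac{(a+b)^2}{4(g+1)}-2(a+b)\leq w_g(a,b)\leq\nu_g(a,b)=\frac{(a+b)^2-\epsilon^2}{4(g+1)}\,.
\]
\item In case {\em(2)} we have $w_g(a,b)=\nu_g(a,b)$ if $g\geq2$ and either $a=b$ and $gk$ is even, or $\epsilon=0$ and $k(a-k)$ is even.
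\item $w_g(m,m)\geq\nu_g(m,m)-1$ for $g\geq2$, and $w_1(m,m)\geq\frac12m(m-1)$.
\end{enumerate}
\end{theorem}

We can now also describe the region which was left open in \cite{FLPP}.

\begin{theorem}\label{thm:Clifford}
Let $a,b\geq1$ and $c=a+b-g-1\geq1$. Every bundle with $h^0(L)=a$ and $h^0(KL^{-1})=b$ satisfies
\[
W(L)\geq4\pi\max(1,c-1)\,.
\]
In particular, Clifford's inequality holds for all bundles with $W(L)<4\pi$. If $a,b\leq g$ and $\eta>0$, there is such a bundle with $W(L)<4\pi c+\eta$.
\end{theorem}

\begin{proof}
The estimate is Corollary~\ref{cor:Clifford}. If $a,b\leq g$, then $k=1$ and $\nu_g(a,b)=c$. So \eqref{eq:upper} gives a bundle with $h^0(L)\geq a$ and $W(L)<4\pi c+\eta$. A further section would increase $c$ by two and force $W(L)\geq4\pi(c+1)$, which is impossible for $\eta\leq4\pi$.
\end{proof}

\begin{remark}\label{rem:Willmore}
The parity condition in the case $\epsilon=0$ cannot be dropped. A surface of genus $g\geq1$ in $\R^3$ induces a bundle of degree $1-g$ with two sections and $W=\int H^2+4\pi(g-1)$. Here $(a,b)=(2,2g)$, so that $\epsilon=0$ and $k=a-k=1$. Lawson's surfaces have $\int H^2<8\pi$ \cite{Kusner}, and hence
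\[
g\leq w_g(2,2g)<g+1=\nu_g(2,2g)\,.
\]
The exact value amounts to minimizing $\int H^2$ among surfaces of genus $g$ in $\R^4$ with trivial normal bundle. We do not know whether $w_g\geq\nu_g-1$ holds in the whole cone for $g\geq2$. By Theorem~\ref{thm:general} it holds wherever $I_0$ or $I_1$ is nonzero.
\end{remark}

\section{Dirac eigenvalue estimates and energy estimates for harmonic tori}\label{sec:applications}

\subsection{Eigenvalue estimates}
Let $\lambda$ be an eigenvalue of the Dirac operator of a compact Riemannian spin surface, with quaternionic multiplicity $m$. By \cite[Section 5.2]{FLPP} the eigenspinors are the holomorphic sections of a quaternionic holomorphic line bundle of degree $g-1$ and Willmore energy $\lambda^2\area_M$. Theorem~\ref{thm:main} therefore gives the following estimate.

\begin{theorem}
Let $\delta$ be the distance from $m$ to the nearest multiple of $g+1$. Then
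\[
\lambda^2\area_M\geq
\begin{cases}
\tfrac{4\pi}{g+1}(m^2-\delta^2)&\text{if $g$ is even,}\\
\tfrac{4\pi}{g+1}(m^2-\delta^2)-4\pi&\text{if $g\geq3$ is odd,}\\
2\pi m(m-1)&\text{if $g=1$.}
\end{cases}
\]
\end{theorem}

For $g=0$ this is the sharp estimate of \cite{FLPP}. In positive genus the leading term exceeds theirs by the factor $\frac{4g}{g+1}$. The Hopf fields in Section~\ref{sec:examples} are not required to come from a metric, so a still better estimate may hold for Dirac eigenvalues.

\subsection{Energy and area estimates}
A harmonic map $N\colon T^2\to S^2$ of degree zero and spectral genus $p$ induces a bundle $L$ of degree zero with $E(N)=2W(L)$. It is shown in \cite[Section 6.4]{FLPP} that $L$ has at least $p+1$ holomorphic sections on a $4$-fold cover. For a torus $f$ of constant mean curvature there are at least $p+2$, and $W(L)=W(f)$. On the cover the energy is $4W(L)$. Applying the bound on $w_1(m,m)$ there, we obtain twice the leading terms of \cite[Theorems 6.5 and 6.7]{FLPP}.

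\begin{theorem}
A harmonic map $N\colon T^2\to S^2$ of degree zero and spectral genus $p$ has energy
\[
E(N)\geq\pi\,p(p+1)\,.
\]
A torus $f$ of constant mean curvature $H$ and spectral genus $p$ in the space form of curvature $\varepsilon\in\{0,1,-1\}$, with $H>1$ in the hyperbolic case, satisfies
\[
(H^2+\varepsilon)\area(f)\geq\tfrac{\pi}{2}(p+1)(p+2)\,.
\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Barany} I. B\'ar\'any, {\em A generalization of Carath\'eodory's theorem}, Discrete Math. 40 (1982), 141--152.

\bibitem{BZ} A. Berenstein and A. Zelevinsky, {\em Triple multiplicities for $sl(r+1)$ and the spectrum of the exterior algebra of the adjoint representation}, J. Algebraic Combin. 1 (1992), 7--22.

\bibitem{BLPP} C. Bohle, K. Leschke, F. Pedit and U. Pinkall, {\em Conformal maps from a 2-torus to the 4-sphere}, J. Reine Angew. Math. 671 (2012), 1--30.

\bibitem{Federer} H. Federer, {\em Geometric measure theory}, Springer, 1969.

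\bibitem{FLPP} D. Ferus, K. Leschke, F. Pedit and U. Pinkall, {\em Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates of harmonic 2-tori}, Invent. Math. 146 (2001), 507--593; arXiv:math/0012238.

\bibitem{KMP} M. Karpukhin, A. M\'etras and I. Polterovich, {\em Dirac eigenvalue optimisation and harmonic maps to complex projective spaces}, arXiv:2308.07875.

\bibitem{Kazarian} M. Kazarian, {\em Multisingularities, cobordisms, and enumerative geometry}, Russian Math. Surveys 58 (2003), 665--724.

\bibitem{KT} A. Knutson and T. Tao, {\em Puzzles and (equivariant) cohomology of Grassmannians}, Duke Math. J. 119 (2003), 221--260.

\bibitem{Kusner} R. Kusner, {\em Comparison surfaces for the Willmore problem}, Pacific J. Math. 138 (1989), 317--345.

\bibitem{KS} E. Kuwert and R. Sch\"atzle, {\em Minimizers of the Willmore functional under fixed conformal class}, J. Differential Geom. 93 (2013), 471--530.

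\bibitem{LY} P. Li and S.-T. Yau, {\em A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

\bibitem{Martynyuk} P. Martynyuk, {\em Conformally critical metrics and optimal bounds for Dirac eigenvalues on spin surfaces}, arXiv:2604.14840.

\bibitem{MQ} V. Mathai and D. Quillen, {\em Superconnections, Thom classes, and equivariant differential forms}, Topology 25 (1986), 85--110.

\bibitem{OS} R. Ogilvie and M. U. Schmidt, {\em Quaternionic analysis of conformal maps and the Willmore functional}, arXiv:2506.17723.

\bibitem{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, {\em Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967), 383--429.

\bibitem{PP} F. Pedit and U. Pinkall, {\em Quaternionic analysis on Riemann surfaces and differential geometry}, Doc. Math., Extra Vol. ICM II (1998), 389--400.

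\bibitem{Rennemo} J. V. Rennemo, {\em Universal polynomials for tautological integrals on Hilbert schemes}, Geom. Topol. 21 (2017), 253--314.

\bibitem{Schmidt} M. U. Schmidt, {\em Existence of minimizing Willmore surfaces of prescribed conformal class}, arXiv:math/0403301.

\bibitem{Taimanov} I. A. Taimanov, {\em Two-dimensional Dirac operator and surface theory}, arXiv:math/0512543.

\bibitem{Wilson} G. Wilson, {\em Collisions of Calogero-Moser particles and an adelic Grassmannian}, Invent. Math. 133 (1998), 1--41.

\end{thebibliography}

\end{document}
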